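\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\stackrel{\rm def}{=}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\def\ge{\geqslant}
\def\le{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Wave operators by energy flux]{Energy flux through light cones and
applications: wave operators for slowly decaying oscillating potentials,
a.c. spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short time-dependent proof of Denisov's theorem on the existence of
wave operators for the three-dimensional equation $u_{tt}=\dv(1+V)\nabla u$.
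Here $V=\dv Q$, and the suprema of $V$ and $Q$ over spherical shells of unit
width are square summable. The proof rests on the energy identity and on one
integration by parts along light cones. It uses no Green's functions and needs
no smoothness of $V$. The same argument shows that the absolutely continuous
spectrum of $-\Delta+V$ is $[0,\infty)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a bounded real function on $\R^3$. This note compares
$H_0=-\Delta$ with two of its perturbations: the operator in divergence form
\[
D=-\dv(1+V)\nabla,
\]
which governs the acoustic equation $u_{tt}+Du=0$, and the Schr\"odinger operator
\[
H=-\Delta+V.
\]
We consider potentials whose decay is of $L^2$ type in the radial variable.
Simon \cite{Simon} conjectured that $\int|x|^{-2}V^2dx<\infty$ suffices for $H$
to keep the a.c.\ spectrum of $H_0$. A recent preprint of Becker and Yang
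\cite{BY} gives a counterexample. Denisov \cite{D19} showed, however, that
positive results hold when $V$ oscillates and its decay is uniform in the
angle. To state them, put
\[
\|F\|_{\ell^2,L^\infty}\dd
\Bigl(\sum_{n=0}^\infty\|F\|^2_{L^\infty(n<|x|<n+1)}\Bigr)^{1/2}.
\]
We assume throughout that, for some real vector field $Q$,
\begin{equation}\label{assump}
V=\dv Q\ \text{ in the sense of distributions},\qquad
\|V\|_{\ell^2,L^\infty}+\|Q\|_{\ell^2,L^\infty}<\infty .
\end{equation}
If $\|V\|_\infty<1$, then $D$ denotes the self-adjoint operator of the closed
form $\int(1+V)|\nabla h|^2dx$ on $\cH^1(\R^3)$. When $\nabla V$ is bounded,
this is the usual operator with domain $\cH^2(\R^3)$.

\begin{theorem}\label{main}
If $V$ satisfies \eqref{assump} and $\|V\|_\infty<1$, then the wave operators
\[
W^\pm(\sqrt D,\sqrt{H_0})\dd
\operatorname*{s-lim}_{t\to\pm\infty}e^{it\sqrt D}e^{-it\sqrt{H_0}}
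\]
exist on $L^2(\R^3)$.
\end{theorem}

This contains the main theorem of \cite{D19} (Theorem 1.2 there). That theorem
assumes $\|V\|_\infty<1$, $V=\dv Q$, $Q\in C^2$, and
$\|\partial^\alpha Q\|_{\ell^2,L^\infty}<\infty$ for all $|\alpha|\le2$, and
these conditions imply \eqref{assump}. The method applies to $H$ as well, and
the last assertion below contains Theorem 1.1 of \cite{D19}.

\begin{theorem}\label{schr}
If $V$ satisfies \eqref{assump}, then the wave operators
$W^\pm(\sqrt{|H|},\sqrt{H_0})$ exist, and the restriction of $H$ to the range
of either of them is unitarily equivalent to $H_0$. In particular,
$\sigma_{ac}(H)=[0,\infty)$.
\end{theorem}

The only earlier proof of the existence of $W^\pm(\sqrt D,\sqrt{H_0})$ in this
class that we know is the one in \cite{D19}. It first finds the spatial
asymptotics of the Green's function. A contour integral then gives local
convergence of $e^{it\sqrt D}e^{-it\sqrt{H_0}}f$, and a separate tightness
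argument shows that no mass escapes to infinity. We need none of these steps.

Our starting point is that the derivatives
\[
T=\nabla+\frac{x}{|x|}\,\partial_t
\]
are tangent to the cones $|x|-t={\rm const}$, and that $V=T\cdot Q$ because $Q$
does not depend on time. So $V$ is a divergence \emph{along the cones}, and
integration by parts replaces it by $Q$ times a tangential derivative of a
wave. Near a cone, $Q$ is square integrable in time by \eqref{assump}.
Tangential derivatives are square integrable there too, since they measure the
flux of energy. The Cauchy--Schwarz inequality then shows that the Wronskian of
a free wave and a perturbed wave converges. The convergence is uniform over
normalized perturbed waves of bounded frequency, which yields a strong limit
directly.

Several ingredients are borrowed. The energy identity with a weight depending
on $|x|-t$ is a form of Alinhac's ghost weight method \cite{A01}; see also
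\cite{A05}, which treats metrics approaching the flat one like
$t^{-1/2-\varepsilon}$ along wave cones. Formula \eqref{null} is the standard
expression of a null form through tangential derivatives, cf.\ \cite{Kl}.
Obtaining a strong limit from two square integrable factors is Kato's
smoothness argument \cite{Kato}. Lemma \ref{sylv} uses Heinz's formula for the
solution of Sylvester's equation \cite{Heinz,BR}. The closest antecedent of our
key Lemma \ref{key} is the a priori estimate for the Helmholtz equation in
\cite[Sections 2.5 and 3.4]{D19}, where the term containing $\dv Q$ is also
integrated by parts and absorbed. For $H$, potentials $V=\dv Q$ with power
decay were studied earlier in \cite{D04}. One-dimensional results on wave
operators with $L^2$ coefficients can be found in \cite{D04b,D09,BD}.

No result of these papers is used in the proofs. Apart from textbook functional
analysis, we rely only on Huygens' principle. We do not recover the other
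results of \cite{D19}, such as the Green's function asymptotics, the entropy
bound, and the stationary representation of $W^\pm$.

Part 1 contains the complete proof of Theorem \ref{main}. Part 2 adapts it to
$H$, and the last section gives an example.

\bigskip
{\bf Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, and $\cH^l$ and $W^{1,1}$ are Sobolev
spaces on $\R^3$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2(\R^3)$
is linear in the first argument. The dot product in $\mathbb C^3$ is bilinear.
\item $\omega\dd x/|x|$ and $Tw\dd\nabla w+\omega w_t$ for a function $w(x,t)$.
\item $B_0\dd\sqrt{H_0}$. A \emph{free wave} is a solution $v$ of
$v_{tt}=\Delta v$. Its data are $v_0=v(0)$ and $v_1=v_t(0)$.
\item As in \cite{D19}, $\cN$ is the set of $f$ with
$\widehat f\in C_c^\infty(\R^3\setminus\{0\})$. It is dense in $L^2(\R^3)$ and
invariant under $B_0$ and $e^{-sB_0}$.
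\item Constants $C$ may depend on $V$, $Q$, the parameters $\rho,\Lambda$
introduced below, and a fixed free wave. They never depend on time variables or
on the vector $g$.
\end{itemize}

\section{Part 1. Operator in divergence form: existence of wave operators}

In this part, $\|V\|_\infty<1$, $B\dd\sqrt D$, and
$W(t)\dd e^{itB}e^{-itB_0}$.

\subsection{Basic estimates near the light cone}

Fix $\rho>0$ and a smooth function $0\le\eta\le1$ on $\R$ that equals $1$ on
$[-\rho,\rho]$ and vanishes outside $[-\rho-1,\rho+1]$. Put
\[
\chi(x,t)\dd\eta(|x|-t),\qquad
\Phi_w(t)\dd\Bigl(\int\chi\,|Tw|^2dx\Bigr)^{1/2},
\]
and note that $T\chi=0$. For $t\ge0$, let
\[
q(t)\dd\sum_{n\ge0,\ |n-t|\le\rho+2}
\bigl\||V|+|Q|\bigr\|_{L^\infty(n<|x|<n+1)} .
\]
Then $|V|+|Q|\le q(t)$ a.e.\ on the support of $\chi(\cdot,t)$. The sum has at
most $2\rho+5$ terms, so \eqref{assump} gives
\begin{equation}\label{q}
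q\in L^2(\R^+)\cap L^\infty(\R^+),\qquad \lim_{t\to\infty}q(t)=0 .
\end{equation}

The oscillation of $V$ enters only through the first lemma.

\begin{lemma}\label{parts}
Let $y,z\in C^1(\R;\cH^1)$ satisfy $\|y(t)\|_2\le M_y$ and $\|z(t)\|_2\le M_z$
for all $t$. Then, for $0\le t_1<t_2$,
\[
\Bigl|\int_{t_1}^{t_2}\!\!\int\chi Vy\bar z\,dx\,dt\Bigr|\le
\bigl(q(t_1)+q(t_2)\bigr)M_yM_z
+\int_{t_1}^{t_2}q\,\bigl(M_z\Phi_y+M_y\Phi_z\bigr)\,dt .
\]
\end{lemma}

\begin{proof}
Since $V$ and $Q$ are bounded, the identity
$\int V\phi\,dx=-\int Q\cdot\nabla\phi\,dx$ extends from $C_c^\infty$ to
$W^{1,1}$. Take $\phi=\chi y\bar z$, write $\nabla=T-\omega\partial_t$, and use
$T\chi=0$. This gives
\[
\int\chi Vy\bar z\,dx=\frac{d}{dt}\int\chi\,(Q\cdot\omega)\,y\bar z\,dx
-\int\chi\,Q\cdot(\bar z\,Ty+y\,T\bar z)\,dx .
\]
Integrate in $t$ and apply the Cauchy--Schwarz inequality in $x$, using
$\chi\le\sqrt\chi\le1$.
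\end{proof}

The second lemma is the energy flux inequality.

\begin{lemma}\label{flux}
Let $u\in C^2(\R;\cH^1)$ solve $u_{tt}+Du=0$, and let
$e\dd|u_t|^2+(1+V)|\nabla u|^2$. Then, for every $\tau>0$,
\[
\int_0^\tau\!\!\int\chi\,\bigl((1+V)|Tu|^2-V|u_t|^2\bigr)\,dx\,dt
\le\|\eta\|_1\int e(x,0)\,dx .
\]
\end{lemma}

\begin{proof}
Let $m(x,t)\dd\int_{-\infty}^{|x|-t}\eta(s)\,ds$. Then $0\le m\le\|\eta\|_1$,
$m_t=-\chi$, and $\nabla m=\chi\omega$. Pair the equation with $mu_t\in\cH^1$
and take twice the real part:
\[
\int m\,e_t\,dx+2\Re\int\chi\,(1+V)\,\bar u_t\,\omega\cdot\nabla u\,dx=0 .
\]
Since $|Tu|^2=|\nabla u|^2+2\Re(\bar u_t\,\omega\cdot\nabla u)+|u_t|^2$, it
follows that
\begin{equation}\label{energy}
-\frac{d}{dt}\int m\,e\,dx=\int\chi\,\bigl((1+V)|Tu|^2-V|u_t|^2\bigr)\,dx .
\end{equation}
Integrate over $[0,\tau]$ and use $me\ge0$ at $t=\tau$.
\end{proof}

Let $v$ be a free wave with smooth data supported in $\{|x|\le\rho\}$. Huygens'
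principle, which follows from Kirchhoff's formula \cite[Section 2.4]{Evans},
says that $v(x,t)=0$ if $t\ge0$ and $\bigl||x|-t\bigr|>\rho$. We combine this
with conservation of energy and with Lemma \ref{flux} for the zero potential,
applied to $v$ and to $v_t$. The result is
\begin{equation}\label{free}
\begin{gathered}
\chi(\cdot,t)=1\ \text{ on }\operatorname{supp}v(\cdot,t)\ \text{ for }t\ge0,\\
\|\nabla v(t)\|_2+\|v_t(t)\|_2\le C,\qquad \Phi_v,\ \Phi_{v_t}\in L^2(\R^+).
\end{gathered}
\end{equation}

We now prove the same flux bound for perturbed waves of bounded frequency. Fix
$\Lambda>0$. Let $P$ be the spectral projection of $B$ for $[0,\Lambda]$, and
let $\cG$ be the closed unit ball of $\ran P$. For $g\in\cG$, the function
$u=e^{-itB}g$ belongs to $C^\infty(\R;\cH^1)$, solves $u_{tt}+Du=0$, and
satisfies
\begin{equation}\label{ubound}
\|u_t\|_2^2=\|Bu\|_2^2=\int(1+V)|\nabla u|^2dx\le\Lambda^2 .
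\end{equation}

\begin{lemma}\label{key}
For all $g\in\cG$, the wave $u=e^{-itB}g$ satisfies
\[
\|\Phi_u\|_{L^2(\R^+)}+\|\Phi_{u_t}\|_{L^2(\R^+)}\le C .
\]
\end{lemma}

\begin{proof}
Fix $\tau>0$ and let $S\dd\sup_{g\in\cG}\|\Phi_u\|_{L^2(0,\tau)}$. By
\eqref{ubound}, $S$ is finite. We have $u_t=\Lambda e^{-itB}g'$ with
$g'=-i\Lambda^{-1}Bg\in\cG$, and therefore
\begin{equation}\label{closing}
\|\Phi_{u_t}\|_{L^2(0,\tau)}\le\Lambda S .
\end{equation}
Apply Lemma \ref{flux}, then Lemma \ref{parts} with $y=z=u_t$, and then
\eqref{closing}:
\begin{align*}
(1-\|V\|_\infty)\,\|\Phi_u\|^2_{L^2(0,\tau)}
&\le2\Lambda^2\|\eta\|_1+\int_0^\tau\!\!\int\chi V|u_t|^2dx\,dt\\
&\le2\Lambda^2\bigl(\|\eta\|_1+\|q\|_\infty+\|q\|_2\,S\bigr).
\end{align*}
Taking the supremum over $g\in\cG$, we get $S^2\le C(1+S)$. Hence $S$ is
bounded independently of $\tau$, and \eqref{closing} gives the bound for $u_t$.
\end{proof}

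{\bf Remark.} The integration by parts produces $Tu_t$, which has one
derivative more than $Tu$. The supremum over $\cG$ compensates for this loss,
because $\Lambda^{-1}\partial_t$ maps the family of waves into itself.

\subsection{An auxiliary result}

The wave equation leads naturally to $e^{itB}(B+B_0)e^{-itB_0}$. The next lemma
removes the middle factor. It holds for any self-adjoint $B\ge0$ in $L^2(\R^3)$
and any orthogonal projection $P$ that commutes with $B$ and for which $BP$ is
bounded.

\begin{lemma}\label{sylv}
Suppose that
\[
Y(t)f\dd BPW(t)f+PW(t)B_0f
\]
converges in $L^2(\R^3)$ as $t\to+\infty$ for every $f\in\cN$. Then so does
$PW(t)f$.
\end{lemma}

\begin{proof}
For $f\in\cN$, the norms of $e^{-sB_0}f$ and $B_0e^{-sB_0}f$ decay
exponentially as $s\to+\infty$. The derivative of $e^{-sB}PW(t)e^{-sB_0}f$ in
$s$ is $-e^{-sB}Y(t)e^{-sB_0}f$, so
\[
PW(t)f=\int_0^\infty e^{-sB}\,Y(t)\,e^{-sB_0}f\,ds .
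\]
For each $s$, the integrand converges as $t\to+\infty$, because
$e^{-sB_0}f\in\cN$. Its norm is at most
$\|BP\|\,\|e^{-sB_0}f\|_2+\|B_0e^{-sB_0}f\|_2$, so dominated convergence
applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Both $D$ and $H_0$ commute with complex conjugation, so
$W(-t)f=\overline{W(t)\bar f}$, and it is enough to treat $t\to+\infty$. Fix
$\Lambda$. For a free wave $v$, put
\begin{equation}\label{Z}
Z_v(t)\dd e^{itB}\bigl(BPv(t)+iPv_t(t)\bigr)\in\ran P .
\end{equation}

\smallskip
(A) {\it $Z_v(t)$ converges if $v_0,v_1\in C_c^\infty(\R^3)$.}
Choose $\rho$ so that the data are supported in $\{|x|\le\rho\}$. Let $g\in\cG$
and $u=e^{-itB}g$. Since $Bu=iu_t$, the pairing of $Z_v$ with $g$ is a
Wronskian:
\begin{equation}\label{wronskian}
\langle Z_v(t),g\rangle=i\bigl(\langle v_t,u\rangle-\langle v,u_t\rangle\bigr).
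\end{equation}
The two wave equations and the first line of \eqref{free} give, for $t\ge0$,
\[
\frac{d}{dt}\langle Z_v(t),g\rangle
=i\bigl(\langle\Delta v,u\rangle+\langle v,Du\rangle\bigr)
=i\int\chi V\,\nabla v\cdot\nabla\bar u\,dx .
\]
By the definition of $T$,
\begin{equation}\label{null}
\nabla v\cdot\nabla\bar u
=\nabla v\cdot T\bar u-(\omega\cdot Tv)\,\bar u_t+v_t\bar u_t .
\end{equation}
The first two terms contribute at most
$q(t)\bigl(\|\nabla v\|_2\Phi_u+\Lambda\Phi_v\bigr)$ to the last integral. To
the third term we apply Lemma \ref{parts} with $y=v_t$ and $z=u_t$. For
$0\le t_1<t_2$, we obtain
\[
|\langle Z_v(t_2)-Z_v(t_1),g\rangle|\le C\Bigl(q(t_1)+q(t_2)
+\int_{t_1}^{t_2}q\,(\Phi_u+\Phi_{u_t}+\Phi_v+\Phi_{v_t})\,dt\Bigr).
\]
By Lemma \ref{key} and \eqref{free}, the four functions $\Phi$ are bounded in
$L^2(\R^+)$ uniformly in $g$. Apply the Cauchy--Schwarz inequality and take the
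supremum over $g\in\cG$:
\begin{equation}\label{cauchy}
\|Z_v(t_2)-Z_v(t_1)\|_2\le C\bigl(q(t_1)+q(t_2)+\|q\|_{L^2(t_1,\infty)}\bigr).
\end{equation}
By \eqref{q}, the right-hand side tends to zero as $t_1\to\infty$. This proves
(A).

\smallskip
(B) {\it $PW(t)f$ converges if $f\in\cN$.}
We have $\|Bh\|_2\le\sqrt2\,\|\nabla h\|_2$ for $h\in\cH^1$. Conservation of the
free energy therefore gives
\[
\sup_t\|Z_v(t)\|_2\le2\bigl(\|\nabla v_0\|_2^2+\|v_1\|_2^2\bigr)^{1/2}.
\]
Since $Z_v$ is linear in $v$, (A) extends by density to all data in
$\cH^1\times L^2$. For $v=e^{-itB_0}f$, we have $iv_t=B_0v$, so
$Z_v(t)=Y(t)f$. Now Lemma \ref{sylv} proves (B).

\smallskip
(C) {\it Removal of the cutoff.}
For $f\in\cN$ and all $t$,
\[
\|(I-P)W(t)f\|_2\le\Lambda^{-1}\|Be^{-itB_0}f\|_2
\le\sqrt2\,\Lambda^{-1}\|\nabla f\|_2 .
\]
As $\Lambda$ is arbitrary, (B) shows that $W(t)f$ converges. The operators
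$W(t)$ are unitary and $\cN$ is dense, so the limit exists for every
$f\in L^2(\R^3)$.
\end{proof}

{\bf Remark.} The dimension entered only through Huygens' principle, so the
same proof works in every odd dimension $d\ge3$.

\section{Part 2. Schr\"odinger operator: absolutely continuous spectrum}

In this part, $B\dd\sqrt{|H|}$, $W(t)\dd e^{itB}e^{-itB_0}$, and $P$ is the
spectral projection of $H$ for $[0,\Lambda^2]$. As before, $\cG$ is the closed
unit ball of $\ran P$. Note that \eqref{q}, \eqref{free}, and Lemma \ref{parts}
do not require $\|V\|_\infty<1$.

\begin{proof}[Proof of Theorem \ref{schr}]
Again it is enough to treat $t\to+\infty$. For $g\in\cG$, the function
$u=e^{-itB}g$ belongs to $C^\infty(\R;\cH^2)$ and solves $u_{tt}+Hu=0$.
Moreover, $\|u\|_2\le1$, $\|u_t\|_2\le\Lambda$, and
$\|\nabla u\|_2^2\le\Lambda^2+\|V\|_\infty$. With
$e\dd|u_t|^2+|\nabla u|^2+V|u|^2$, the computation that gave \eqref{energy} now
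gives
\[
-\frac{d}{dt}\int m\,e\,dx=\int\chi\,\bigl(|Tu|^2+V|u|^2\bigr)\,dx .
\]
Since $\int|e|\,dx\le C$, Lemma \ref{parts} with $y=z=u$ yields
\[
\|\Phi_u\|^2_{L^2(0,\tau)}\le C+2\|q\|_2\,\|\Phi_u\|_{L^2(0,\tau)}
\]
for every $\tau>0$. Hence $\|\Phi_u\|_{L^2(\R^+)}\le C$ uniformly in $g\in\cG$.

Free waves are given by $v=\cos(tB_0)v_0+B_0^{-1}\sin(tB_0)v_1$. The function
$|\xi|^{-2}$ is locally integrable in $\R^3$, so Plancherel's theorem gives
\begin{equation}\label{l2free}
\|v(t)\|_2+\|v_t(t)\|_2\le C\bigl(\|v_0\|_{\cH^1}+\|v_1\|_1+\|v_1\|_2\bigr)
\end{equation}
with an absolute constant. Define $Z_v$ by \eqref{Z}. If the data are smooth
and supported in $\{|x|\le\rho\}$, then \eqref{wronskian} gives, for $t\ge0$,
\[
\frac{d}{dt}\langle Z_v(t),g\rangle=i\int\chi Vv\bar u\,dx .
\]
Lemma \ref{parts} with $y=v$ and $z=u$ now gives \eqref{cauchy}, so $Z_v(t)$
converges. By \eqref{l2free}, the convergence extends to data in the Schwartz
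class, and in particular to $v=e^{-itB_0}f$ with $f\in\cN$. By Lemma
\ref{sylv}, $PW(t)f$ converges for every $f\in\cN$ and every $\Lambda$.

Given $f\in\cN$, choose $\varphi\in C_c(0,\infty)$ with $\varphi(H_0)f=f$, and
then choose $\Lambda$ with $\operatorname{supp}\varphi\subset[0,\Lambda^2]$.
Since $V$ is bounded and tends to zero at infinity, the resolvents of $H$ and
$H_0$ differ by a compact operator. By the Stone--Weierstrass theorem,
$\varphi(H_0)-\varphi(H)$ is compact too. As $e^{-itB_0}f\to0$ weakly,
\[
\|(I-P)W(t)f\|_2
=\bigl\|(I-P)\bigl(\varphi(H_0)-\varphi(H)\bigr)e^{-itB_0}f\bigr\|_2\to0 .
\]

Thus $W^+$ exists. It is an isometry, and its range lies in the spectral
subspace of $H$ for $[0,\infty)$, on which $H=B^2$. The definition of $W^+$
gives $e^{isB}W^+=W^+e^{isB_0}$ for all $s\in\R$. Hence $\ran W^+$ reduces $H$,
and the restriction of $H$ to it is unitarily equivalent to $H_0$. It follows
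that $\sigma_{ac}(H)\supseteq[0,\infty)$. The opposite inclusion follows from
Weyl's theorem on the invariance of the essential spectrum
\cite[Section XIII.4]{RS4}.
\end{proof}

\section{An example}

Theorem \ref{main} covers layered media with jumps. For $\gamma>1/4$, let
\[
Q(x)=c\,(1+|x|^2)^{-\gamma}\bigl(\arcsin(\sin x_1),0,0\bigr).
\]
This field is Lipschitz, and
\[
V=\dv Q=c\,\frac{\operatorname{sign}(\cos x_1)}{(1+|x|^2)^{\gamma}}
+O\bigl((1+|x|)^{-2\gamma-1}\bigr).
\]
Condition \eqref{assump} holds, and $\|V\|_\infty<1$ for small $c>0$, so the
wave operators exist. Since $V$ is discontinuous, it does not satisfy the
hypotheses of \cite{D19}.

\end{document}
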